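\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{property}[theorem]{Property}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\bo}{{\bf o}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bP}{{\bf P}}

\title{On exotic metrics on negatively curved manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every non elementary manifold with pinched negative curvature and positive entropy at infinity carries conformal metrics without critical gap of each of the three possible types: convergent, divergent with infinite Patterson--Sullivan measure, and divergent with finite measure. The hypothesis and the bi-Lipschitz constant are optimal. In particular, divergent exotic lattices exist in every dimension, with the best possible pinching. For geometrically finite manifolds with a cusp, we also prescribe the order of growth of the orbital function. The proofs use no coding; they rest on a differential inequality for the Poincar\'e series.
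\end{abstract}

\maketitle

\section{Introduction}

Let $(X,g)$ be a Hadamard manifold of dimension $N\geq2$, with sectional curvature in $[-B^2,-A^2]$, $A>0$, and with origin $\bo$. Let $\Gamma$ be a \emph{Kleinian group} of $X$, that is, a discrete, torsion free, non elementary group of orientation preserving isometries. We set $M=X/\Gamma$ and $|\gamma|=d(\bo,\gamma\bo)$. The critical exponent $\delta_\Gamma>0$ is the exponent of convergence of the Poincar\'e series $\sum_\gamma e^{-s|\gamma|}$, and $\Gamma$ is called convergent or divergent according to the behaviour of this series at $s=\delta_\Gamma$.

The Patterson--Sullivan measure $m_\Gamma$ on $T^1M$ is finite exactly when the geodesic flow has a probability measure of maximal entropy \cite{OP}, and it is infinite when $\Gamma$ is convergent \cite{Ro}. There are therefore three \emph{types} of Kleinian groups:
\begin{enumerate}
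\item[(I)] convergent;
\item[(II)] divergent, with $m_\Gamma$ infinite;
\item[(III)] divergent, with $m_\Gamma$ finite.
\end{enumerate}

The type is closely related to the excursions of geodesics out of compact sets. Put $h(\bx)=d(\bx,\Gamma\bo)$. For $r>0$, let $E_r$ consist of the identity and of those $\beta\in\Gamma$ for which there exist $\bx\neq\by$ with
$$d(\bx,\bo)\leq r,\qquad d(\by,\beta\bo)\leq r,\qquad h>r\ \text{ on the open segment }]\bx,\by[.$$
The \emph{entropy at infinity} of Schapira and Tapie \cite{ST} is
$$\delta_\infty=\inf\Big\{s>0:\ \sum_{\beta\in E_r}e^{-s|\beta|}<\infty\ \text{ for some }r\Big\}\leq\delta_\Gamma .$$
If $\delta_\infty<\delta_\Gamma$, then $\Gamma$ is of type (III) \cite{DOP,ST}. If $\delta_\infty=\delta_\Gamma$, we call the group, or the metric, \emph{exotic}. When $\Gamma$ is geometrically finite with a cusp, $\delta_\infty$ is positive and equals the largest exponent of a parabolic subgroup (see \S\ref{s:cusp}). In this case ``exotic'' means that the parabolic gap condition of \cite{DOP} fails.

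Dal'bo, Otal and Peign\'e \cite{DOP} found exotic Schottky groups of type (I). Peign\'e \cite{P} obtained exotic Schottky groups of types (II) and (III), by moving a parameter in the metric of a cusp until a transfer operator has spectral radius $1$. Dal'bo, Peign\'e, Picaud and Sambusetti \cite{DPPS1} then constructed lattices of type (I) in all dimensions, and divergent exotic lattices in dimension $2$. They left open the existence of divergent exotic lattices for $N\geq3$. All these examples are modifications of hyperbolic cusps. Related phase transitions for potentials are studied in \cite{IRV,Ve}.

We show that no assumption is needed on the dimension, on the group or on the shape of the ends.

\begin{theorem}\label{main}
Assume that $\delta_\infty>0$. Fix a number $\delta\geq\delta_\Gamma$, a compact set $\mathcal K\subset M$, a small $\epsilon>0$, and one of the types {\rm(I), (II), (III)}. Set $\lambda=\delta_\infty/\delta$. There exists a smooth function $w$ on $M$, equal to $1$ on $\mathcal K$, such that $w$ and the metric $g'=w^2g$ satisfy
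\begin{equation}\label{bounds}
\lambda-\epsilon\leq w\leq1+\epsilon,\qquad |\nabla w|+|\nabla^2w|\leq\epsilon,\qquad -\frac{B^2}{\lambda^2}-\epsilon\leq K_{g'}\leq-A^2+\epsilon,
\end{equation}
and such that, for $g'$, the group $\Gamma$ is exotic, has critical exponent $\delta$ and is of the chosen type.
\end{theorem}

This statement is sharp. If $g'$ is any metric on $M$ with pinched negative curvature and $c_1^2g\leq g'\leq c_2^2g$, then $\delta_\Gamma(g')\geq\delta_\Gamma/c_2$ and $\delta_\infty(g')\leq\delta_\infty/c_1$ (see \S\ref{s:exc}). Hence $g'$ can be exotic only if $\delta_\infty>0$ and $c_2/c_1\geq\delta_\Gamma/\delta_\infty$. With $\delta=\delta_\Gamma$, the theorem approaches this bound in each of the three types.

The case $\lambda=1$ shows that every exotic metric is a uniform $C^2$ limit of metrics of each type. Thus the gap $\delta_\infty<\delta_\Gamma$, which is sufficient for the finiteness of $m_\Gamma$ to be stable \cite{ST}, is also necessary for it.

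A non uniform lattice of $\mathbb H^N$ has $\delta_\Gamma=N-1=2\delta_\infty$. Taking $\lambda=1/2$ and rescaling, we settle the problem left in \cite{DPPS1}.

\begin{corollary}
For all $N\geq2$ and $\epsilon>0$, every orientable non compact hyperbolic $N$-manifold of finite volume carries complete exotic metrics of finite volume, of each of the three types, with curvature in $[-4-\epsilon,-1]$.
\end{corollary}

One cannot take $\epsilon=0$, since a lattice of a $\frac14$-pinched space is never exotic \cite{DPPS2}. That paper also contains divergent exotic surfaces which are almost $\frac14$-pinched.

In the presence of a cusp, much more than the type can be prescribed.

\begin{theorem}\label{count}
Assume that $\Gamma$ is geometrically finite with at least one cusp. Let $v:[0,\infty[\,\to\,]0,\infty[$ be non increasing, with $\inf_R v(2R)/v(R)>0$. For every large enough $\delta$ there is an exotic metric $g'=w^2g$ with pinched negative curvature, bi-Lipschitz to $g$ and equal to $g$ on a given compact set, such that
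$$\#\{\gamma\in\Gamma:\ d_{g'}(\bo,\gamma\bo)\leq R\}\asymp v(R)\,e^{\delta R}.$$
It is of type {\rm(I)} if $v$ is integrable, of type {\rm(III)} if $\inf v>0$, and of type {\rm(II)} otherwise. If $g$ has constant curvature, every $\delta\geq\delta_\Gamma$ is allowed and one may require \eqref{bounds}.
\end{theorem}

For instance, $v(R)=(1+R)^{-\alpha}$ is allowed for every $\alpha\geq0$. Estimates of this kind were obtained for certain regularly varying $v$, on some surfaces of finite area in \cite{DPPS1} and for Schottky products in \cite{Vi,PTV}. The last two papers give true equivalents, whereas we only obtain the order of magnitude.

From \cite{P} we keep the plan of building a convergent metric and then deforming it up to a critical parameter. The transfer operator is replaced by a relation between the Poincar\'e series and its derivative. This relation is modelled on those found for Green functions of random walks by Gou\"ezel \cite{G}, after his work with Lalley, and by Dussaule \cite{D}. The way a differential inequality forces divergence at the critical parameter is borrowed from percolation theory \cite{AN}.

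Section 2 contains the geometric preliminaries, and Section 3 the relation just mentioned. Theorem \ref{main} is proved in Section 4 and Theorem \ref{count} in Section 5.

\begin{notation}
For quantities in $[0,\infty]$, we write $a\preceq b$ if $a\leq Cb$ for some constant $C$, and $a\asymp b$ if $a\preceq b\preceq a$. The value of $C$ may change from line to line. Distances, segments and derivatives refer to $g$ unless another metric is named.
\end{notation}

\section{Conformal metrics and excursions}

\subsection{The metrics $w^2g$}
The formula for the curvature of a conformal metric gives, on every tangent plane,
\begin{equation}\label{curv}
|w^2K_{w^2g}-K_g|\leq 2\frac{|\nabla^2w|}{w}+\frac{|\nabla w|^2}{w^2}.
\end{equation}

\begin{notation}
Fix a large number $\Lambda$. Let $\cW$ be the set of smooth \emph{weights} $w:M\to[1/\Lambda,\Lambda]$ such that $w^2g$ has curvature in $[-\Lambda^2,-\Lambda^{-2}]$. It contains the constant $1$. Functions on $M$ are identified with their lifts to $X$. For $w\in\cW$, we denote by $d_w$, $\delta(w)$ and $\delta_\infty(w)$ the distance on $X$, the critical exponent and the entropy at infinity of $w^2g$. We set $|\gamma|_w=d_w(\bo,\gamma\bo)$ and
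\begin{align*}
\bP_w(s)&=\sum_{\gamma\in\Gamma}e^{-s|\gamma|_w}, & I_w(s)&=\sum_{\gamma\in\Gamma}(1+|\gamma|)e^{-s|\gamma|_w},\\
Q_{w,r}(s)&=\sum_{\beta\in E_r}e^{-s|\beta|_w}, & J_{w,r}(s)&=\sum_{\beta\in E_r}(1+|\beta|)e^{-s|\beta|_w}.
\end{align*}
The sets $E_r$ are always those of the metric $g$.
\end{notation}

\begin{fact}\label{geo}
There exist $D\geq1$ and a finite set $F\subset\Gamma$ with the following properties.
\begin{enumerate}
\item For $w\in\cW$, the segments of $g$ and of $w^2g$ with the same ends are at Hausdorff distance at most $D$.
\item For each $r$ there is $\ell$ such that, if $d(\bx,\bx')\leq r$ and $d(\by,\by')\leq r$, every point of $[\bx,\by]$ at distance $\geq\ell$ from both ends is at distance $<1$ from $[\bx',\by']$.
\item For all $\alpha,\beta,\alpha'\in\Gamma$ there are $\sigma,\sigma'\in F$ such that the segment $[\bo,\alpha\sigma\beta\sigma'\alpha'\bo]$ contains points $\bp,\bq$, in this order, with $d(\bp,\alpha\sigma\bo)\leq D$ and $d(\bq,\alpha\sigma\beta\bo)\leq D$.
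\end{enumerate}
\end{fact}

These properties are classical. The first is the Morse lemma, and the second follows from comparison with curvature $-A^2$. For the third, given $x,y\in X\cup\partial X$, choose $\sigma\in\Gamma$ with $\sigma y\neq x$. The segments $[x',\sigma y']$ pass boundedly close to $\bo$ for $(x',y')$ near $(x,y)$. By compactness there is a finite set $F$ such that, for all $\gamma_1,\gamma_2$, the point $\gamma_1\bo$ is uniformly close to $[\bo,\gamma_1\sigma\gamma_2\bo]$ for some $\sigma\in F$. One applies this to $(\beta,\alpha')$ and then to $(\alpha,\beta\sigma'\alpha')$.

By (1), if $\bz$ is within distance $r$ of $[\bx,\by]$, then for all $w\in\cW$
\begin{equation}\label{add}
0\leq d_w(\bx,\bz)+d_w(\bz,\by)-d_w(\bx,\by)\leq2\Lambda(r+D).
\end{equation}
Also by (1), $|\gamma|_w$ only depends on the restriction of $w\in\cW$ to $\{h\leq|\gamma|+D\}$. We will often use that the number of orbit points in a ball is bounded in terms of its radius alone.

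\subsection{On the entropy at infinity}\label{s:exc}
A set $E\subset\Gamma$ will be called \emph{$r$-high} if there is $\ell$ such that, for all $\beta\in E$, one has $h>r$ at the points of $[\bo,\beta\bo]$ at distance $\geq\ell$ from both ends.

\begin{lemma}\label{high}
The set $E_r$ is $(r-1)$-high. Every $r$-high set is contained in $SE_rS$ for some finite set $S\subset\Gamma$.
\end{lemma}

\begin{proof}
The first assertion follows from Fact \ref{geo}(2). Let $\beta$ belong to an $r$-high set. Discarding finitely many elements, assume $|\beta|>2\ell$. Let $]\bx,\by[$ be the component of $[\bo,\beta\bo]\cap\{h>r\}$ containing the midpoint, and choose orbit points $\sigma\bo$ and $\beta\sigma'\bo$ at distance $r$ from $\bx$ and $\by$. Then $\sigma^{-1}\beta\sigma'\in E_r$ and $|\sigma|,|\sigma'|\leq\ell+r$.
\end{proof}

Let $g'$ be a metric on $M$ with pinched negative curvature, bi-Lipschitz to $g$. By the Morse lemma, given $r$, a set which is high enough for one of the two metrics is $r$-high for the other. By Lemma \ref{high}, we may therefore compute $\delta_\infty(g')$ by summing $e^{-sd_{g'}(\bo,\beta\bo)}$ over the sets $E_r$ of $g$. This gives the bound on $\delta_\infty(g')$ used in the introduction, and
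$$\delta_\infty(w)=\inf\{s>0:\ Q_{w,r}(s)<\infty\text{ for some }r\}.$$
Moreover, if $Q_{w,r}(s)$ or $J_{w,r}(s)$ is finite for one $r$, it is finite for all large $r$.

The sets of excursions attached to a ball in \cite{PS,ST} are defined slightly differently from $E_r$. They also satisfy Lemma \ref{high}, with the same proof, so they lead to the same exponent and to the same convergence conditions. The second finiteness criterion of Pit and Schapira, which extends that of \cite{DOP}, thus reads as follows.

\begin{fact}[\cite{PS}]\label{PS}
If $\Gamma$ is divergent for $w^2g$, its Patterson--Sullivan measure is finite if and only if $J_{w,r}(\delta(w))<\infty$ for large $r$.
\end{fact}

\begin{property}\label{infty}
Let $w,w'\in\cW$ satisfy $w'\leq cw$ outside a compact subset of $M$. For large $r$ one has $|\beta|_{w'}\leq c|\beta|_w+C_r$ on $E_r$, and so $\delta_\infty(w')\geq\delta_\infty(w)/c$. In particular, if $w$ tends to a constant $c$ at infinity, then $\delta_\infty(w)=\delta_\infty/c$.
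\end{property}

Indeed, the $w^2g$-segment joining the points $\bx,\by$ of the definition of $E_r$ lies in $\{h\geq r-D\}$.

\section{On the Poincar\'e series and its derivative}

\subsection{Cutting and concatenating segments}
Fix $r\geq D+1$. A \emph{triple} is an element $\theta=(\alpha,\beta,\alpha')$ of $\Gamma\times E_r\times\Gamma$. Its \emph{length} is $|\theta|_w=|\alpha|_w+|\beta|_w+|\alpha'|_w$ and its \emph{mass} is $1+|\beta|$. In this subsection, constants may depend on $r$ but not on $w\in\cW$.

\begin{lemma}\label{cut}
With each $\gamma\in\Gamma$ one can associate a set of triples, satisfying $\alpha\beta\alpha'=\gamma$ and $|\theta|_w=|\gamma|_w+O(1)$, whose total mass is $\succeq1+|\gamma|$. For every $x\in[0,|\gamma|_w]$, one of these triples satisfies $|\alpha|_w-C\leq x\leq|\alpha|_w+|\beta|_w+C$.
\end{lemma}

\begin{proof}
For each component $]\bx,\by[$ of $[\bo,\gamma\bo]\cap\{h>r\}$ of length $>4r$, choose orbit points $\alpha\bo$ and $\alpha\beta\bo$ at distance $r$ from $\bx$ and $\by$. This defines a triple with product $\gamma$ and $\beta\neq1$, and the component has length at most $|\beta|+2r$. Distinct components give distinct elements $\alpha$.

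Add the triples $(\alpha,1,\alpha^{-1}\gamma)$ for which $\alpha\bo$ is within $3r$ of $[\bo,\gamma\bo]$. The balls of radius $3r$ about these orbit points cover the rest of the segment. The total mass is therefore at least $\max(1,|\gamma|/6r)$, and the estimate of $|\theta|_w$ follows from \eqref{add}.

For the last assertion, take $\bz\in[\bo,\gamma\bo]$ with $d_w(\bo,\bz)=x$. Choose a triple whose component or ball contains $\bz$, and use \eqref{add} again.
\end{proof}

In the other direction, for each triple $\theta$ we make a choice in Fact \ref{geo}(3). We set $\pi(\theta)=\alpha\sigma\beta\sigma'\alpha'$ and call $[\bp,\bq]$ the \emph{interval} of $\theta$. By \eqref{add}, $|\pi(\theta)|_w=|\theta|_w+O(1)$.

\begin{lemma}\label{glue}
The number of triples in $\pi^{-1}(\gamma)$ whose interval comes within distance $L$ of a given point $\bz\in[\bo,\gamma\bo]$ is bounded in terms of $L$. The total mass of $\pi^{-1}(\gamma)$ is $\preceq1+|\gamma|$.
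\end{lemma}

\begin{proof}
A triple of $\pi^{-1}(\gamma)$ is determined by $\sigma$, $\sigma'$, $\alpha\sigma$ and $\alpha\sigma\beta$. So it suffices to confine each of $\bp$ and $\bq$ to two balls of bounded radius.

We have $h(\bp)\leq D$. By Fact \ref{geo}(2), there is $\ell>0$ such that $h>D$ at the points of $[\bp,\bq]$ at distance $\geq\ell$ from both ends. Let $\bz^-$ be the last point of $[\bo,\bz]$, if there is one, with $h(\bz^-)\leq D$ and $d(\bz^-,\bz)\geq L+\ell$. It does not depend on the triple.

Suppose that $d(\bp,\bz)\geq L+\ell$. Then $\bp$ precedes $\bz$, so $\bz^-$ exists, belongs to $[\bp,\bq]$ and satisfies $d(\bz^-,\bq)\geq\ell$. This forces $d(\bp,\bz^-)<\ell$. Hence $\bp$ is always close to $\bz$ or to $\bz^-$. The argument for $\bq$ is symmetric.

Finally, cover $[\bo,\gamma\bo]$ by at most $1+|\gamma|$ subsegments of length $\leq1$. The interval of a triple meets $\succeq1+|\beta|$ of them, and each of them meets boundedly many intervals.
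\end{proof}

The sum of $(1+|\beta|)e^{-s|\theta|_w}$ over all triples is $\bP_w(s)^2J_{w,r}(s)$. The two lemmas thus give the following relation.

\begin{proposition}\label{ode}
Uniformly for $w\in\cW$ and for $s>0$ in a bounded set,
$$I_w(s)\asymp\bP_w(s)^2\,J_{w,r}(s).$$
\end{proposition}

\subsection{On the variation of the critical exponent}

\begin{lemma}\label{lsc}
Let $w_n,w\in\cW$ be such that, on each compact set, $w_n=w$ for large $n$. If $\delta(w_n)\leq\delta$ for all $n$, then $\delta(w)\leq\delta$.
\end{lemma}

\begin{proof}
On $]\delta,\delta+1]$ we have $-\bP_{w_n}'\asymp I_{w_n}\succeq\bP_{w_n}^2$ uniformly in $n$, because $J_{w_n,r}\geq1$. Hence $(1/\bP_{w_n})'\succeq1$, and $\bP_{w_n}(s)\leq C/(s-\delta)$. By Fatou's lemma, $\bP_w$ satisfies the same bound.
\end{proof}

\begin{lemma}\label{strict}
Let $w'\leq w$ belong to $\cW$. If $|\gamma|_w-|\gamma|_{w'}$ is unbounded on $\Gamma$, then $\bP_w(\delta(w'))<\infty$.
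\end{lemma}

\begin{proof}
The function $\tau=d_w-d_{w'}$ is non negative, and by \eqref{add} it is additive along segments up to a bounded error. Write $\tau(\gamma)=\tau(\bo,\gamma\bo)$ and $\Gamma_n=\{\alpha:n\leq\tau(\alpha)<n+1\}$. Fix $\beta\in\Gamma$. Fact \ref{geo}(3) gives a map $(\alpha,\alpha')\mapsto\alpha\sigma\beta\sigma'\alpha'$ on $\Gamma_n\times\Gamma$, and points $\bp,\bq$ with
$$\tau(\bo,\bp)=n+O(1),\qquad\tau(\bo,\bq)=n+\tau(\beta)+O(1).$$
The errors depend neither on $n$ nor on $\beta$.

Suppose that two pairs have the same image. If $\bq_1$ precedes $\bp_2$, then $\tau(\bo,\bq_1)\leq\tau(\bo,\bp_2)+O(1)$. We choose $\beta$ with $\tau(\beta)$ so large that this is impossible. The two intervals then intersect, so $d(\bp_1,\bp_2)\leq|\beta|+2D$. The fibres of the map thus have cardinality bounded independently of $n$, and
$$\bP_{w'}(s)\sum_{\alpha\in\Gamma_n}e^{-s|\alpha|_{w'}}\leq C\,\bP_{w'}(s)\qquad\text{for }\delta(w')<s\leq\delta(w')+1.$$
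Divide by $\bP_{w'}(s)$ and let $s\to\delta(w')$. This yields $\bP_w(\delta(w'))\leq C\sum_{n\geq0}e^{-n\delta(w')}<\infty$.
\end{proof}

\section{Exotic metrics of each type}

From now on $\delta_\infty>0$, so $M$ is not compact. Since $M$ is complete with bounded curvature, there is a smooth function $\rho$ on $M$ such that $\rho-h$, $\nabla\rho$ and $\nabla^2\rho$ are bounded \cite{T}. No assumption on the injectivity radius is needed for this.

Fix a smooth non decreasing function $\chi$, equal to $0$ on $]-\infty,1]$ and to $1$ on $[2,\infty[$. For $R\geq1$ set $\chi_R=\chi(\rho/R)$, and set $\chi_\infty=0$. Then $\chi_R$ is non increasing in $R$, and
\begin{equation}\label{chi}
|\nabla\chi_R|+|\nabla^2\chi_R|\leq C/R.
\end{equation}

\subsection{On the persistence of convergence}
The next lemma adapts the argument of \cite{DOP} and \cite[\S3]{DPPS1} to arbitrary ends.

\begin{lemma}\label{far}
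Let $w,\hat w\in\cW$ satisfy $\bP_w(s)<\infty$ and $Q_{\hat w,r}(s)<\infty$ for some $r$. If $R$ is large enough, then $\bP_{w'}(s)<\infty$ for every $w'\in\cW$ such that $w'\geq\hat w$ on $M$ and $w'=w$ on $\{h\leq R\}$.
\end{lemma}

\begin{proof}
Take $R>r+D$. Given $\gamma$, consider the $k\geq0$ components of $[\bo,\gamma\bo]\cap\{h>r\}$ on which $h$ exceeds $R-D$ somewhere. Choosing orbit points at distance $r$ from their ends, we write
$$\gamma=\gamma_0\beta_1\gamma_1\cdots\beta_k\gamma_k,\qquad\beta_i\in E_r,\qquad|\beta_i|\geq2(R-D)-4r.$$
The $k+1$ remaining subsegments lie in $\{h\leq R-D\}$. The $w'^2g$-segments with the same ends lie in $\{h\leq R\}$, so $d_{w'}\geq d_w$ for these pairs of ends. By \eqref{add},
$$|\gamma|_{w'}\geq\sum_i|\gamma_i|_w+\sum_i|\beta_i|_{\hat w}-C(k+1),$$
where $C$ depends neither on $R$ nor on $w'$. Therefore
$$\bP_{w'}(s)\leq\sum_{k\geq0}\big(e^{sC}\bP_w(s)\big)^{k+1}\Big(\sum_{\beta\in E_r,\ |\beta|\geq2(R-D)-4r}e^{-s|\beta|_{\hat w}}\Big)^k.$$
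The inner sum tends to $0$ as $R\to\infty$.
\end{proof}

\subsection{The critical parameter}

\begin{proposition}\label{crit}
Let $c>0$ and $R\geq1$. Assume that the functions
$$w_t=w-tc(\chi_R-\chi_{R'}),\qquad t\in[0,1],\quad R'\in[R,\infty],$$
belong to $\cW$, that $\bP_w(\delta)<\infty$, and that $\delta_\infty(w-c\chi_R)>\delta$. For a suitable finite $R'$, the function $t\mapsto1/\bP_{w_t}(\delta)$ is Lipschitz (with $1/\infty=0$), and there is $t_*\in\,]0,1[$ such that:
\begin{itemize}
\item $\bP_{w_t}(\delta)<\infty$ for $t<t_*$;
\item $\delta(w_{t_*})=\delta$ and $\bP_{w_{t_*}}(\delta)=\infty$;
\item $\delta(w_t)>\delta$ for $t>t_*$.
\end{itemize}
\end{proposition}

\begin{proof}
We have $\delta(w-c\chi_R)>\delta$. By Lemma \ref{lsc}, we may fix a finite $R'$ with $\delta(w_1)>\delta$. The function $\chi_R-\chi_{R'}$ is non negative and supported in some set $\{h\leq r\}$.

Write $|\gamma|_t=|\gamma|_{w_t}$, and let $n(\gamma)$ be the number of $\alpha\in\Gamma$ such that $\alpha\bo$ is within $r+D$ of $[\bo,\gamma\bo]$. The part of a $w_t^2g$-segment lying in a ball of radius $r$ has $g$-length at most $2r\Lambda^2$. For $t<t'$, measuring the $w_{t'}^2g$-segment from $\bo$ to $\gamma\bo$ with the weight $w_t$ thus gives
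$$0\leq|\gamma|_t-|\gamma|_{t'}\leq C(t'-t)\,n(\gamma).$$

For each $\alpha$ counted by $n(\gamma)$, we have
$$|\alpha|_t+|\alpha^{-1}\gamma|_t\leq|\gamma|_t+C\quad\text{and}\quad|\alpha|+|\alpha^{-1}\gamma|\leq|\gamma|+2(r+D).$$
By the second inequality, $|\alpha|$ and $|\alpha^{-1}\gamma|$ are both at most $|\gamma|$, except for a bounded number of $\alpha$. Hence the finite sum $P_L(t)=\sum_{|\gamma|\leq L}e^{-\delta|\gamma|_t}\geq1$, which is Lipschitz in $t$, satisfies almost everywhere
$$0\leq P_L'(t)\preceq\sum_{|\gamma|\leq L}n(\gamma)e^{-\delta|\gamma|_t}\preceq P_L(t)+P_L(t)^2\preceq P_L(t)^2,$$
uniformly in $L$ and $t$. The functions $1/P_L$ are therefore uniformly Lipschitz, and so is their limit $1/\bP_{w_t}(\delta)$.

This limit is positive at $0$ and vanishes at $1$. Let $t_*$ be its first zero. Then $\delta(w_{t_*})\geq\delta$, while $\delta(w_t)\leq\delta$ for $t<t_*$. The exponent $\delta(w_t)$ is continuous in $t$, since $w_{t'}/w_t\to1$ uniformly as $t'\to t$. Hence $\delta(w_{t_*})=\delta$, and $t_*<1$.

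Finally let $t>t_*$. As an infimum of affine functions, $t\mapsto|\gamma|_t$ is concave, so
$$|\gamma|_{t_*}-|\gamma|_t\geq\frac{t-t_*}{t_*}\,\big(|\gamma|_0-|\gamma|_{t_*}\big).$$
The right side is unbounded, because $\bP_w(\delta)<\infty=\bP_{w_{t_*}}(\delta)$. Lemma \ref{strict} gives $\bP_{w_{t_*}}(\delta(w_t))<\infty$, whence $\delta(w_t)>\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{s:main}
Fix $\eta\in\,]0,\lambda/4[$ and $R_0\geq1$. All the weights used below take values in $[\lambda-2\eta,1+\eta]$, and are locally finite sums $1+\sum_jc_j\chi_{R_j}$ with $R_j\geq R_0$ and $\sum_j|c_j|\leq3$. By \eqref{curv} and \eqref{chi}, we may take $\eta$ small and then $R_0$ large so that all such functions equal $1$ on $\mathcal K$ and satisfy \eqref{bounds}. In particular they lie in a single class $\cW$.

\medskip\noindent
\emph{Step 1: the initial weight.} Put $w_0=1+\eta\chi_{R_0}$. By Property \ref{infty}, $\delta_\infty(w_0)=\delta_\infty/(1+\eta)\neq\delta_\infty$, so $|\gamma|_{w_0}-|\gamma|$ is unbounded. Lemma \ref{strict} gives $\bP_{w_0}(\delta)\leq\bP_{w_0}(\delta_\Gamma)<\infty$.

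\medskip\noindent
\emph{Step 2: two convergent exotic metrics.} We construct a weight $w\geq\lambda-\eta$, tending to $\lambda$ at infinity, such that $\bP_w(\delta)<\infty$ and such that $I_w(\delta)$ is finite or infinite, as we choose.

Set $\lambda_0=1+\eta$ and $\lambda_n=\lambda+2^{-n}\eta$ for $n\geq1$. Suppose that $w_n$ has been constructed, equals $\lambda_n$ outside a compact set, and satisfies $\bP_{w_n}(\delta)<\infty$. Take $\hat R\geq R_0+n$ so large that $w_n=\lambda_n$ on the support of $\chi_{\hat R}$, and consider
$$w^R=w_n-(\lambda_n-\lambda_{n+1})\chi_R,\qquad R\geq\hat R.$$
These weights increase with $R$, and $\delta_\infty(w^R)=\delta_\infty/\lambda_{n+1}<\delta$. Thus $J_{w^R,r}(\delta)<\infty$ for large $r$. Lemma \ref{far}, with $\hat w=w^{\hat R}$, shows that $\bP_{w^R}(\delta)<\infty$ for large $R$. By Proposition \ref{ode}, $I_{w^R}(\delta)$ is then finite too. By dominated convergence, we can fix $R$ such that
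$$\bP_{w^R}(\delta)\leq\bP_{w_n}(\delta)+2^{-n},\qquad I_{w_n}(\delta)\leq I_{w^R}(\delta)\leq I_{w_n}(\delta)+2^{-n}<\infty.$$

To make $I_w(\delta)$ finite, we simply take $w_{n+1}=w^R$.

To make it infinite, we apply Proposition \ref{crit} to $w^R$ with $c=2^{-n}\eta$. This is possible because $\lambda_{n+1}-c<\lambda$. We take the inner radius so large that the perturbation is supported in $\{w^R=\lambda_{n+1}\}\cap\{\rho\geq R\}$ and does not change the length of any $\gamma$ with $|\gamma|<2^n$. As $t$ goes from $0$ to $t_*$, the Poincar\'e series at $\delta$ increases continuously to infinity. Let $w_{n+1}$ be a weight of this family with $\bP_{w_{n+1}}(\delta)=\bP_{w^R}(\delta)+2^{-n}$. No term of the series has decreased, and only terms with $|\gamma|\geq2^n$ have changed. Therefore
$$I_{w_{n+1}}(\delta)\geq I_{w_n}(\delta)+1.$$

In both cases the sequence $(w_n)$ is non increasing and eventually constant on each compact set. Let $w$ be its limit. Then $w\geq\lambda-\eta$, and for each $n$ we have $\lambda-2^{-n}\eta\leq w\leq\lambda_n$ outside a compact set. Hence $w$ tends to $\lambda$ at infinity, and $\delta_\infty(w)=\delta$. By monotone convergence, $\bP_w(\delta)\leq\bP_{w_0}(\delta)+4$, and $I_w(\delta)$ is finite in the first case and infinite in the second.

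In particular, $w^2g$ is exotic of type (I), with exponent $\delta$. By Proposition \ref{ode}, for all large $r$, the series $J_{w,r}(\delta)$ is finite in the first case and infinite in the second.

\medskip\noindent
\emph{Step 3: the divergent metrics.} Apply Proposition \ref{crit} to $w$, with $c=\eta$ and $R=R_0$. The critical weight $w_*$ is divergent with exponent $\delta$, and it equals $w$ outside a compact set. By Property \ref{infty}, $\delta_\infty(w_*)=\delta$ and $J_{w_*,r}(\delta)\asymp J_{w,r}(\delta)$ for large $r$. So $w_*^2g$ is exotic. By Fact \ref{PS}, it is of type (III) in the first case and of type (II) in the second. \qed

\section{Complement: prescribing the orbital function}

This section is devoted to Theorem \ref{count}. We first decide what the growth of the parabolic subgroups should be. We then realize this growth, and finally we count the orbit of $\Gamma$.

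\subsection{The choice of a profile}
Call a positive function on $[0,\infty[$ \emph{moderate} if its values at $x$ and $y$ are uniformly comparable for $x\leq y\leq2x+1$. For arbitrary $x\leq y$, they are then comparable up to a factor $C(1+y-x)^C$.

The function $v$ is moderate, and we may assume that it is constant on $[0,1]$. We replace it by the comparable function $\int_0^1v(x/z)\,dz$, which is a constant plus a superposition of functions $(1-x/y)_+$. Thus we may assume that $v$ is continuous, non increasing and convex. Set
$$V(x)=1+\int_0^xv,\qquad Z(x)=V(x)-xv(x)=1+\int_0^xt|v'(t)|\,dt,\qquad\kappa=\frac ZV\in\,]0,1],$$
$$f=\frac{vZ}{V^3},\qquad\bar f(x)=\int_x^\infty f,\qquad\mu(x)=\int_0^x\bar f=\int_0^xtf(t)\,dt+x\bar f(x).$$

The function $V$ is concave and $Z$ is non decreasing. Since $|v'|$ is non increasing, $Z(Lx)\leq L^2Z(x)$ for $L\geq1$. So $V$, $Z$ and $f$ are moderate. From $f\leq V'/V^2$ and $xf\leq Z/V^2=(x/V)'$ we get
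\begin{equation}\label{mu1}
\bar f\leq1/V,\qquad\mu(x)\leq2x/V(x).
\end{equation}
The function $\bar f$ is moderate as well, and $(1+x)f(x)\preceq\bar f(x)$. If $V$ is unbounded, then $\bar f(x)\geq Z(x)\int_x^\infty V'/V^3=Z(x)/2V(x)^2$, so that
\begin{equation}\label{mu2}
\mu(x)\geq x/2V(x).
\end{equation}

\subsection{On the growth of the parabolic subgroups}\label{s:cusp}
We use the description of geometrically finite groups in \cite{Bo}. There are finitely many conjugacy classes of maximal parabolic subgroups, represented by infinite, finitely generated groups $\cP_i$. Each $\cP_i$ is the stabilizer of a horoball $\cH_i$ centered at a point $\xi_i$. The translates of these horoballs are disjoint or equal, form a locally finite family, and may be assumed to avoid $\bo$. Outside their interiors, $\Gamma$ acts cocompactly on any closed neighbourhood of bounded radius of the convex hull of the limit set.

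Let $\cP=\bigcup_i\cP_i$, and let $b\leq h$ be the distance to the complement of the union of the horoballs. Where it is positive, $b$ is a Busemann function; there it is $C^2$, with $|\nabla b|=1$ and $|\nabla^2b|\leq B$ \cite{HI}.

Let $(\bx_t)_{t\geq0}$ be the ray from $\bo$ to $\xi_i$, so that $b(\bx_t)=t+O(1)$. For $p\in\cP_i$, the thinness of the triangle $(\bo,p\bo,\xi_i)$ gives
\begin{equation}\label{thin}
d(\bx_t,p\bx_t)\leq C_1\quad\text{for }t\geq|p|/2.
\end{equation}
It also shows that $[\bo,p\bo]$ is at bounded Hausdorff distance from $[\bo,\bx_{|p|/2}]\cup[p\bx_{|p|/2},p\bo]$.

\begin{lemma}\label{par}
For large $r$, there is a finite set $S$ such that $\cP\subset SE_rS$ and $E_r\subset S\cP S$.
\end{lemma}

\begin{proof}
By the above, $\cP$ is $r$-high for every $r$, which gives the first inclusion. If $r$ is large, the points of any segment $[\bo,\beta\bo]$ with $h>r-1$ lie in the horoballs. So for $\beta\in E_r$ long enough, the segment lies in a single horoball $\cH$, apart from two ends of bounded length. By local finiteness, $\cH=\sigma\cH_i=\beta\sigma'\cH_i$ with $\sigma,\sigma'$ in a fixed finite set. Then $\sigma^{-1}\beta\sigma'\in\cP_i$.
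\end{proof}

\begin{lemma}\label{doub}
Let $a(x)=\log\#\{p\in\cP:|p|\leq x\}$. There are $0<c_1\leq c_2$ such that
$$c_1(y-x)-C\leq a(y)-a(x)\leq c_2(y-x)+C\qquad\text{for }0\leq x\leq y.$$
In constant curvature one may take $c_1=c_2=\delta_\infty$.
\end{lemma}

\begin{proof}
It suffices to show that $n(x)=\#\{p\in\cP_i:|p|\leq x\}$ satisfies $n(x+1)\preceq n(x)$, and $n(x+T)\geq2n(x)$ for some $T$.

By \eqref{thin}, the points $p\bx_t$ with $|p|\leq2t+2$ lie in a ball of radius $C_1+2$. The lower curvature bound allows us to cover it by a bounded number of balls of radius $1/2$. If $p\bx_t$ and $p'\bx_t$ lie in the same one, then $|p^{-1}p'|\leq2t+1$. Hence $n(2t+2)\preceq n(2t+1)$.

By \eqref{thin} again, $|pp'|\leq\max(|p|,|p'|)+2C_1$ on $\cP_i$. As $\cP_i$ is infinite and finitely generated, it contains an element $q$ with $x+2C_1<|q|\leq x+C$. For $|p|\leq x$ we then have $x<|qp|\leq x+C+2C_1$, which gives the second inequality.

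In constant curvature, Bieberbach's theorem gives $a(x)=\delta_\infty x+O(1)$; see \cite[\S2.1]{P}.
\end{proof}

\begin{proposition}\label{real}
Let $\delta\geq\max(\delta_\Gamma,c_2)$ and $\lambda=c_1/\delta$. There are two weights, equal to $1$ on $\mathcal K$ and satisfying \eqref{bounds}, which are exotic with exponent $\delta$; one is convergent and the other divergent. For each of them, and for each large $r$,
\begin{equation}\label{Er}
\#\{\beta\in E_r:|\beta|_w\leq x\}\asymp f(x)e^{\delta x}\qquad(x\geq0).
\end{equation}
\end{proposition}

\begin{proof}
Take $\eta$ small, $R_0$ large and $w_0=1+\eta\chi_{R_0}$, as in \S\ref{s:main}, so that $\bP_{w_0}(\delta)<\infty$. Let $G=(a-\log f)/\delta$, extended to $x<0$ by $G(0)+\lambda x$. By Lemma \ref{doub}, and since $f$ is moderate,
$$(\lambda-\eta/2)(y-x)-C\leq G(y)-G(x)\leq(1+\eta/2)(y-x)+C\qquad(x\leq y).$$

Let $\widetilde G$ be the convolution of $G$ with $T^{-1}k(\cdot/T)$, where $k$ is a smooth probability density supported in $[-1,1]$ and $T$ is large. Then $\widetilde G-G$ is bounded, and $\widetilde G''$ and $\widetilde G'''$ are $O(1/T)$. The functions $G(x)-(\lambda-\eta/2)x$ and $(1+\eta/2)x-G(x)$ are within $C$ of non decreasing functions, so
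$$\lambda-\eta/2-O(1/T)\leq\widetilde G'\leq1+\eta/2+O(1/T).$$

Put $W(t)=\widetilde G'(2t-T-1)$. This function is constant for $t\leq1/2$. Hence $W\circ b$ is a $C^2$ function on $M$, whose gradient and Hessian are $O(1/T)$. Approximating it in the fine $C^2$ topology, we get a smooth weight $\tilde w$ with values in $[\lambda-\eta,1+\eta]$, with gradient and Hessian as small as we wish, and with $|\tilde w-W\circ b|\leq e^{-b}$.

We claim that, for $p\in\cP$,
$$|p|_{\tilde w}=2\int_0^{|p|/2}W+O(1)=\widetilde G(|p|)+O(1).$$
The upper bound is the length of the broken path from $\bo$ to $p\bo$ through $\bx_{|p|/2}$ and $p\bx_{|p|/2}$. For the lower bound, the $\tilde w^2g$-segment from $\bo$ to $p\bo$ passes at bounded distance from $\bx_{|p|/2}$. Along it, the $1$-Lipschitz function $b$ goes from $0$ to $|p|/2-C$ and back. Its length is thus at least $2\int_0^{|p|/2-C}(W(t)-e^{-t})\,dt$, which proves the claim.

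For $x$ large, define $y$ by $\widetilde G(y)=x$. Then $y\asymp x$, and
$$\#\{p\in\cP:|p|_{\tilde w}\leq x\}\asymp e^{a(y)}=f(y)e^{\delta G(y)}\asymp f(x)e^{\delta x}.$$
By Lemma \ref{par} and Property \ref{infty}, every weight $w$ equal to $\tilde w$ outside a compact set satisfies \eqref{Er}. Since $f$ is moderate and integrable, such a weight has $\delta_\infty(w)=\delta$ and $Q_{w,r}(\delta)<\infty$.

Now consider $w^R=(1-\chi_R)w_0+\chi_R\tilde w$ for $R\geq2R_0$. These weights increase with $R$. By Lemma \ref{far}, $\bP_{w^R}(\delta)<\infty$ for large $R$, and this is the convergent weight. Proposition \ref{crit}, applied to it with $c=\eta$ and inner radius $R_0$, gives the divergent one; the hypothesis on $\delta_\infty$ holds by Property \ref{infty}. All the weights involved take values in $[\lambda-2\eta,1+\eta]$, and satisfy \eqref{bounds} when $R_0$ and $T$ are large.
\end{proof}

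\subsection{Proof of Theorem \ref{count}}
Let $w$ be the convergent weight of Proposition \ref{real} if $V$ is bounded, and the divergent one otherwise. Fix a large $r$. Constants may now depend on $w$ and $r$.

Since $f$ is moderate, \eqref{Er} also holds for the number of $\beta\in E_r$ with $x\leq|\beta|_w<x+\Delta$, for some large fixed $\Delta$. Hence
\begin{equation}\label{sums}
\sum_{\beta\in E_r,\ |\beta|_w\leq x}(1+|\beta|)\asymp(1+x)f(x)e^{\delta x},\qquad\sum_{\beta\in E_r,\ |\beta|_w\geq x}e^{-\delta|\beta|_w}\asymp\bar f(x).
\end{equation}
In the divergent case, Fact \ref{PS} shows that $m_\Gamma$ is finite if and only if $\mu$ is bounded. By \eqref{mu1} and \eqref{mu2}, this means that $x/V(x)$ is bounded, that is, $\inf v>0$. This proves the assertion on the type.

For integers $n\geq0$, set
$$u_n=\sum_{n\leq|\gamma|_w<n+1}e^{-\delta|\gamma|_w},\qquad U_n=u_0+\dots+u_n,\qquad\phi_n=(1+n)f(n).$$
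Let $\mathcal N(R)=\#\{\gamma:|\gamma|_w\leq R\}$, and denote the convolution of sequences by $*$. By \eqref{sums}, the total mass of the triples of length $\leq n$ is $\preceq e^{\delta n}(u*u*\phi)_n$, and that of the triples of length $\leq n+2$ is $\succeq e^{\delta n}(u*u*\phi)_n$. Lemmas \ref{cut} and \ref{glue} then give an integer $n_0$ such that
\begin{equation}\label{conv}
(1+n)u_n\preceq(u*u*\phi)_{n+n_0},\qquad e^{\delta n}(u*u*\phi)_n\preceq(1+n)\,\mathcal N(n+n_0).
\end{equation}

The next lemma is a coarse form of the renewal equation and of a classical consequence of it \cite{Er}.

\begin{lemma}\label{ren}
One has $(u*\bar f)_n\preceq1$, and $(u*\bar f)_n\asymp1$ in the divergent case. In both cases $U_n\asymp V(n)$.
\end{lemma}

\begin{proof}
Fix a large $C_0$. Let $\mathcal A_n$ be the set of $(\alpha,\beta)\in\Gamma\times E_r$ with $|\alpha|_w<n+1$ and $|\alpha|_w+|\beta|_w\geq n-C_0$. Put $Y_n(s)=\sum_{\mathcal A_n}e^{-s(|\alpha|_w+|\beta|_w)}$. By \eqref{sums}, $Y_n(\delta)\asymp(u*\bar f)_n$.

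Given $\gamma$, choose $\bz\in[\bo,\gamma\bo]$ with $d_w(\bo,\bz)=\min(n,|\gamma|_w)$. By \eqref{add}, the interval of any triple of $\pi^{-1}(\gamma)\cap(\mathcal A_n\times\Gamma)$ comes within bounded distance of $\bz$. By Lemma \ref{glue}, there are boundedly many such triples. Hence $Y_n(s)\bP_w(s)\preceq\bP_w(s)$ for $\delta<s\leq\delta+1$, and so $Y_n(\delta)\preceq1$.

Conversely, let $n\geq C_0$. By Lemma \ref{cut} with $x=n-C_0/2$, every $\gamma$ with $|\gamma|_w>n$ is the product of a triple of $\mathcal A_n\times\Gamma$ of length $|\gamma|_w+O(1)$. Thus $\bP_w(s)-\mathcal N(n)\leq CY_n(\delta)\bP_w(s)$. In the divergent case, letting $s\to\delta$ gives $Y_n(\delta)\succeq1$. The values $n<C_0$ are covered by $u_0\geq1$.

In the divergent case, summing these estimates over the indices up to $n$ and up to $2n$ gives $U_n\,\mu(n)\asymp n$ for $n\geq1$. So $U_n\asymp V(n)$, by \eqref{mu1} and \eqref{mu2}. In the convergent case, $U_n$ and $V(n)$ are both $\asymp1$.
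\end{proof}

\noindent\emph{The upper bound.} Since $\phi\preceq\bar f$, Lemma \ref{ren} and \eqref{conv} give
\begin{equation}\label{rough}
(1+n)u_n\preceq V(n).
\end{equation}
Let $\omega_n=\max_{i\leq n}u_i/v(i)$. By \eqref{rough}, this sequence grows at most polynomially.

In each term $u_iu_j\phi_k$ of $(u*u*\phi)_{n+n_0}$, one of the three indices is at least $n/3$. For $n\geq1$, the terms with $k\geq n/3$ contribute $\preceq V(n)^2\phi_n\preceq nv(n)$. The others contribute $\preceq\omega_{n+n_0}v(n)V(n)\sum_{k\leq n+n_0}\phi_k$. Hence
$$\frac{u_n}{v(n)}\leq C+C\epsilon_n\,\omega_{n+n_0},\qquad\text{where }\ \epsilon_n=\frac{V(n)}n\int_0^n(1+x)f(x)\,dx.$$

Put $\zeta_n=nv(n)/V(n)$, and let $n\geq L\geq2$. We have $V(n)-V(n/L)\leq C_L\,nv(n)$. So $V(n/L)\geq V(n)/2$ as soon as $\zeta_n$ is small enough in terms of $L$. In that case, by \eqref{mu1},
$$\int_0^{n/L}(1+x)f\preceq\mu(n/L)\preceq\frac n{LV(n)},\qquad\int_{n/L}^n(1+x)f\leq C_L\frac{n^2v(n)}{V(n)^2},$$
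and so $\epsilon_n\leq C/L+C_L\zeta_n$.

We choose $L$ large and then $\zeta>0$ small, so that $u_n/v(n)\leq C+\frac12\omega_{n+n_0}$ whenever $n\geq L$ and $\zeta_n\leq\zeta$. For all other $n$, the ratio $u_n/v(n)$ is bounded, by \eqref{rough}. Thus $\omega_n\leq C+\frac12\omega_{n+n_0}$ for every $n$. Iterating, and using the polynomial growth, we get $\omega_n\leq2C$. Therefore $u_n\preceq v(n)$. Since $v$ is moderate, $\mathcal N(R)\preceq v(R)e^{\delta R}$.

\medskip\noindent\emph{The lower bound.} By \eqref{conv}, it suffices to prove that $(u*u*\phi)_n\succeq nv(n)$ for large $n$. The terms $u_iu_j\phi_k$ with $i,j\leq n/3$ give
\begin{equation}\label{easy}
(u*u*\phi)_n\succeq V(n)^2\phi_n\asymp\kappa(n)\,nv(n).
\end{equation}
If $V$ is bounded, then $nv(n)\to0$, so $\kappa(n)\to1$ and we are done. It remains to treat the divergent case, for those $n$ at which $\kappa(n)$ is small.

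For $L\geq2$ we have $\bar f(k)\leq C_L\phi_k+\bar f(L(k+1))$. We split the next sum at $k=j/2$, and use the upper bound just proved together with \eqref{mu1}. For $j\geq2$ this gives
$$\sum_{k\leq j}u_{j-k}\,\bar f(L(k+1))\preceq v(j)\frac{\mu(Lj)}L+V(j)\bar f(Lj/2)\preceq\frac{V(j)}{V(Lj)},$$
with constants independent of $L$. By Lemma \ref{ren},
$$1\leq C_L(u*\phi)_j+C\,\frac{V(j)}{V(Lj)}.$$
Suppose that $\kappa(j)\leq1/(2L^2)$. Since $Z(Lj)\leq L^2Z(j)$, we have $\kappa\leq1/2$ on $[j,Lj]$, that is, $xV'/V\geq1/2$. Hence $V(Lj)\geq\sqrt L\,V(j)$. Fixing $L$ large enough, we obtain $(u*\phi)_j\succeq1$ for all such $j$.

If $\kappa(n)\leq1/(4L^2)$, then $\kappa(j)\leq Z(n)/V(n/2)\leq2\kappa(n)\leq1/(2L^2)$ for every $j\in[n/2,n]$. Consequently
$$(u*u*\phi)_n\geq\sum_{n/2\leq j\leq n}u_{n-j}(u*\phi)_j\succeq U_{\lfloor n/2\rfloor}\asymp V(n)\geq nv(n).$$
If $\kappa(n)>1/(4L^2)$, we use \eqref{easy} instead. This completes the proof. \qed

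\begin{thebibliography}{DPPS2}

\bibitem[AN]{AN} M. Aizenman, C. M. Newman, \emph{Tree graph inequalities and critical behavior in percolation models}, J. Statist. Phys. 36 (1984).

\bibitem[Bo]{Bo} B. H. Bowditch, \emph{Geometrical finiteness with variable negative curvature}, Duke Math. J. 77 (1995).

\bibitem[DOP]{DOP} F. Dal'bo, J.-P. Otal, M. Peign\'e, \emph{S\'eries de Poincar\'e des groupes g\'eom\'etriquement finis}, Israel J. Math. 118 (2000).

\bibitem[DPPS1]{DPPS1} F. Dal'bo, M. Peign\'e, J.-C. Picaud, A. Sambusetti, \emph{Convergence and counting in infinite measure}, Ann. Inst. Fourier 67 (2017), 483--520.

\bibitem[DPPS2]{DPPS2} F. Dal'bo, M. Peign\'e, J.-C. Picaud, A. Sambusetti, \emph{Asymptotic geometry of negatively curved manifolds of finite volume}, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019); arXiv:1503.03971.

\bibitem[D]{D} M. Dussaule, \emph{Local limit theorems in relatively hyperbolic groups I: rough estimates}, arXiv:2004.12777.

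\bibitem[Er]{Er} K. B. Erickson, \emph{The strong law of large numbers when the mean is undefined}, Trans. Amer. Math. Soc. 185 (1973).

\bibitem[G]{G} S. Gou\"ezel, \emph{Local limit theorem for symmetric random walks in Gromov-hyperbolic groups}, J. Amer. Math. Soc. 27 (2014).

\bibitem[HI]{HI} E. Heintze, H.-C. Im Hof, \emph{Geometry of horospheres}, J. Differential Geom. 12 (1977).

\bibitem[IRV]{IRV} G. Iommi, F. Riquelme, A. Velozo, \emph{Entropy in the cusp and phase transitions for geodesic flows}, arXiv:1511.03967.

\bibitem[OP]{OP} J.-P. Otal, M. Peign\'e, \emph{Principe variationnel et groupes kleiniens}, Duke Math. J. 125 (2004).

\bibitem[P]{P} M. Peign\'e, \emph{On some exotic Schottky groups}, Discrete Contin. Dyn. Syst. 31 (2011); arXiv:1010.5869.

\bibitem[PTV]{PTV} M. Peign\'e, S. Tapie, P. Vidotto, \emph{Counting for some convergent groups}, arXiv:1707.08264.

\bibitem[PS]{PS} V. Pit, B. Schapira, \emph{Finiteness of Gibbs measures on noncompact manifolds with pinched negative curvature}, Ann. Inst. Fourier 68 (2018); arXiv:1610.03255.

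\bibitem[Ro]{Ro} T. Roblin, \emph{Ergodicit\'e et \'equidistribution en courbure n\'egative}, M\'em. Soc. Math. Fr. 95 (2003).

\bibitem[ST]{ST} B. Schapira, S. Tapie, \emph{Regularity of entropy, geodesic currents and entropy at infinity}, Ann. Sci. \'Ec. Norm. Sup\'er. 54 (2021); arXiv:1802.04991.

\bibitem[T]{T} L.-F. Tam, \emph{Exhaustion functions on complete manifolds}, in Recent advances in geometric analysis, Adv. Lect. Math. 11, International Press, 2010.

\bibitem[Ve]{Ve} A. Velozo, \emph{Phase transitions for geodesic flows and the geometric potential}, arXiv:1704.02562.

\bibitem[Vi]{Vi} P. Vidotto, \emph{Ergodic properties of some negatively curved manifolds with infinite measure}, arXiv:1707.06056.

\end{thebibliography}

\end{document}
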